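\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tS}{\mathtt{S}}
\newcommand{\tT}{\mathtt{T}}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\ORGC}{\mathsf{ORGC}}
\newcommand{\TRGC}{\mathsf{TRGC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\sloppy

\title{A trivalent ribbon graph complex\\ computing the cohomology of $\cM_{g,m}$}
\author{Claude}
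\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cohomology of $\cM_{g,m}$, $m\geq 1$, $2g+m\geq 3$, is computed by a finite-dimensional complex of {\it trivalent} ribbon graphs which carry two acyclic systems of arrows and obey a single local relation. For ribbon quivers, which carry one such system, we show that every class of degree $k\geq 1$ has a representative with at most $\lfloor (k-1)/2\rfloor$ four-valent vertices and none of higher valency. This bound is sharp for every $k$. We also cut Merkulov's four-valent model down to one which vanishes above Harer's bound. Both models work with twisted coefficients, and over $\Z$ on torsion-free covers.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Low-valence models of graph complexes}
The Kontsevich graph complex has the same cohomology as the complex of graphs with an acyclic direction on the edges \cite{Wi,Z}, and the latter has a quasi-isomorphic quotient spanned by graphs of valency at most three \cite{Me1}.

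For ribbon graphs the first of these statements survives: Penner's complex \cite{Pe}, which computes $H_c^\bu(\cM_{g,m})$, has the same cohomology as the complex $\ORGC$ of ribbon quivers \cite{Me2}. The second does not. The main theorem of \cite{Me3} says that in characteristic zero $\ORGC$ is quasi-isomorphic to a quotient $\Delta\RGC$ spanned by quivers of valency at most {\it four}, and a degree count given there shows that its trivalent quotient is too small. The same bound four holds for the properads of pre-Calabi-Yau algebras \cite{Me4}. In type $(g,m)$ the definition of $\Delta\RGC$ allows up to $2g-2+m$ four-valent vertices.

\subsection{Results}
We improve the theorem of \cite{Me3} in three ways.

\smallskip

(1) {\it Valency three is enough if the edges carry two acyclic systems of arrows instead of one.} Main Theorem \ref{main} gives a finite-dimensional complex $\TRGC^{g,m}$ of purely trivalent ribbon graphs, with one eight-term relation and a differential which only erases arrows, such that
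$$
H^\bu(\TRGC^{g,m})\simeq H_c^{\bu-m}(\cM_{g,m}).
$$

(2) {\it The complex $\Delta\RGC$ has a smaller quasi-isomorphic quotient} (Theorem \ref{harer}). For $g\geq 1$ its generators have at most $2g-2+\lceil m/2\rceil$ four-valent vertices, and it vanishes beyond the virtual cohomological dimension.

(3) {\it A class in $H^k(\cM_{g,m};\Q)$, $k\geq 1$, can be represented by ribbon quivers of valency at most four with at most $\lfloor (k-1)/2\rfloor$ four-valent vertices}, whatever $g$ and $m$ are (Theorem \ref{count}). For every $k$ the bound is attained on $\cM_{0,k+3}$. In particular the second system of arrows in (1) cannot be dropped, even in genus zero.

\smallskip

Several tools come from earlier work. Graph complexes with several acyclic directions, their versions with some undirected edges, and the spanning tree formula (\ref{Psi}) are due to \v Zivkovi\'c \cite{Z} (see also \cite{AWZ}); \S\ref{flows} adapts his arguments. The proof of Proposition \ref{elem} is a Poincar\'e--Birkhoff--Witt argument in the style of \cite{Pr}. Its treatment of four-valent vertices is the classical monotone factorization of permutations, used for a similar purpose in \cite{B}, and it replaces the appeal made in \cite{Me3} to Leray's theorem \cite{L}.

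\subsection{Some notation}
We fix $g\geq 0$ and $m\geq 1$ with $2g+m\geq 3$, and put
$$
b=2g+m-1,\qquad \nu=4g-4+m \ \text{ for } g\geq 1,\qquad \nu=m-3\ \text{ for } g=0 .
$$
Thus $b$ is the loop number of our graphs, and $\nu$ is the virtual cohomological dimension of the pure mapping class group $\Mod$ of a closed oriented surface $\Sigma$ of genus $g$ with $m$ marked points. The sets of vertices and edges of a graph are $V$ and $E$, the valency of a vertex is $|v|$, and $p_i$ is the number of $i$-valent vertices. The letter $\K$ denotes a field of characteristic zero.

\section{\bf Complexes of ribbon graphs}

\subsection{Penner's complex of marked graphs}
An {\it arc system} is a set of isotopy classes of essential simple arcs in $\Sigma$, with ends at marked points, which can be drawn with disjoint interiors. The arc systems cutting $\Sigma$ into polygons without interior marked points are dual to {\it marked ribbon graphs}, that is, to isotopy classes of spines of the punctured surface with all valencies $\geq 3$. We identify an edge with its dual arc. An inclusion $F\subset G$ of an arc system in a graph then makes sense, and contracting an edge deletes an arc. Marked graphs have no automorphisms, and $\Mod$ acts on them with finite stabilizers and finitely many orbits. The {\it excess} of $G$ is
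$$
\ep(G)=\sum_{v}(|v|-3)=3b-3-\#E .
$$

Let $\sR$ be the complex over $\Z$ generated by marked ribbon graphs with an orientation $\omega$, the exterior product of all edges in some order. The degree of $G$ is $\ep(G)$. The differential $\p$ is the sum of the contractions $(G,e\wedge\omega')\mapsto (G/e,\omega')$ of the non-loop edges. We always grade so that contraction has degree $+1$; the degree $k$ will correspond to $H^k(\cM_{g,m})$.

\subsection{Coefficients and models}\label{coeff}
By {\it coefficients} we mean a subgroup $\La\subset\Mod$ of finite index and a $\La$-module $M$ on which the orders of all finite subgroups of $\La$ are invertible. Examples are $(\Mod,\K)$, and $(\La,\Z)$ for torsion-free $\La$.

Each complex $X$ in this section is bounded above. It has a basis which $\La$ permutes up to signs, with finite stabilizers and finitely many orbits in each degree. Let $X(M)\simeq X\otimes_\La M$ be the complex of $\La$-invariant, possibly infinite, combinations of generators with coefficients in $M$. Once the orders of the finite subgroups are inverted, $X$ consists of projective modules. Therefore
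\begin{equation}\label{vanish}
H^k(X)=0\ \text{ for all } k>n\quad\Longrightarrow\quad H^k(X(M))=0\ \text{ for all } k>n .
\end{equation}
Put $X^*(M)=\Hom_\La(X,M)$, with the transposed differential $\delta$. For the coefficients $(\Mod,\K)$, $X(\K)$ and $X^*(\K)$ are the usual complexes of unmarked graphs, with edge contraction and vertex splitting respectively.

Let $\cB$ be an invariant class of generators. Let $X_\cB(M)\subset X(M)$ consist of those $x$ for which both $x$ and $\p x$ are supported on $\cB$, and let $J\subset X^*(M)$ consist of the functionals vanishing on $\cB$. We say that $\cB$ {\it gives a model} of $X$ if, for all coefficients, both maps
$$
X_\cB(M)\longrightarrow X(M),\qquad X^*(M)\longrightarrow X^*(M)/\langle J,\delta J\rangle
$$
are quasi-isomorphisms. It suffices to check the first. Indeed, the faithfully exact functor $\Hom(-,\Q/\Z)$ turns the second map for $M$ into the first map for $\Hom(M,\Q/\Z)$.

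\subsection{Ribbon quivers}
A marked {\it ribbon quiver} is obtained from a marked ribbon graph $G$, its {\it skeleton}, by inserting bivalent vertices and directing all the resulting edges. There must be no closed directed path, and each bivalent vertex must be a source or a target. An orientation $or$ is an exterior product of all vertices. Oriented quivers generate a complex $\sO$, with degree
\begin{equation}\label{deg}
k=3b-2-\#V=\ep(G)+b-p_2 .
\end{equation}
The differential contracts the edges $x\to y$, one at a time. The new orientation $or'$ is defined by $or=(x-y)\wedge or'$, where the new vertex is read as either $x$ or $y$. Terms which are not ribbon quivers are omitted. The complex $\sO^*(\K)$ is the complex $\ORGC_1^{g,m}$ of \cite{Me2,Me3}, where a quiver has degree $3b-3-k$; the other $\ORGC_d^{g,m}$ differ from it by degree shifts.

A {\it merge} is a vertex with two incoming edges and one outgoing edge, and a {\it split} has one incoming and two outgoing edges. A {\it saddle} is a four-valent vertex around which the directions alternate. These three types, the bivalent sources and the bivalent targets are called {\it elementary}, and so is a quiver built of them. In this language $\Delta\RGC$ is the quotient of $\sO^*(\K)$ associated with the class of elementary quivers.

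\subsection{Ribbon graphs with flows}
An {\it arrow} is an edge together with a direction. A {\it flow} on a graph is a set of arrows containing no closed directed path. Thus an edge carries at most one arrow of a flow, and a loop carries none.

For $c=1,2$ let $\sC_c$ be generated by marked ribbon graphs $G$ with $c$ flows $o_1,\dots,o_c$, which we think of as having different colours. An orientation is an exterior product of the following odd symbols: all edges $e$ and, for each colour $i$, a copy $v^i$ of every vertex and a copy $a^i$ of every arrow $a\in o_i$. The degree is
$$
k=\ep(G)+cb-u,\qquad\text{where } u=\sum_i(\#E-\#o_i)
$$
is the number of missing arrows. For an arrow $a$ from $x$ to $y$ put $\widehat a^{\,i}=a^i\wedge(x^i-y^i)$. The differential is $\p=\theta+\sum_e\p_e$, where
\begin{itemize}
\item $\theta$ adds one arrow, by multiplying the orientation from the left by $\sum_{i,a}a^i$;
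\item $\p_e$ is zero unless $e$ carries an arrow $a_i$ of each colour $i$, and in that case it contracts $e$, with $or=e\wedge\bigwedge_i\widehat a_i^{\,i}\wedge or'$.
\end{itemize}
Terms with a closed directed path of one colour are omitted. Since the elements $\widehat a$ are even, the $\p_e$ anticommute with each other and with adding arrows to other edges. The two ways of adding a missing arrow to $e$ and then contracting $e$ cancel. Hence $\p^2=0$.

We identify $\sC_1$ with the subcomplex of $\sO$ spanned by quivers without bivalent sources. To do so, put a bivalent target on each edge without an arrow, delete the factors $e\wedge a$ ($a$ being the arrow on $e$) from the orientation, and read each remaining edge as its target.

\subsection{A complex of trivalent ribbon graphs}
For $c=2$ the vertices contribute the canonical factor $\bigwedge_v(v^1\wedge v^2)$ to the orientation and can be left out of it. The quotient of $\sC_2^*(\K)$ associated with the class of trivalent graphs is therefore the following complex $\TRGC^{g,m}$.
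\begin{itemize}
\item It is generated by connected trivalent ribbon graphs of genus $g$ with $m$ labelled boundaries and two flows, oriented by an exterior product of the edges and the arrows. A generator with $n$ arrows has cochain degree $3b-3-k=14g+7m-16-n$.
\item Each such graph with one four-valent vertex, all others being trivalent, gives a relation
\begin{equation}\label{eight}
\sum_{e}\ e\wedge(a^1-\bar a^1)\wedge(a^2-\bar a^2)\wedge or=0 .
\end{equation}
The sum is over the two planar ways of expanding that vertex into an edge $e$, and $a,\bar a$ are the two arrows on $e$.
\item The differential $\delta=\sum_{i,a}\p/\p a^i$ erases one arrow.
\end{itemize}

\subsection{Main Theorem}\label{main}
{\it For all coefficients one has $H^k(\sC_2(M))\simeq H^k(\La;M)$, and the trivalent graphs give a model of $\sC_2$. In particular}
$$
H^\bu(\TRGC^{g,m})\simeq H_c^{\bu-m}(\cM_{g,m};\K).
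$$

The last formula follows from the first two statements by Poincar\'e duality. They are proved in \S 3.

\subsection{Example}
For $(g,m)=(0,3)$ there are four trivalent graphs. The theta graph has $1,6,6,2$ flows with $0,1,2,3$ arrows, and each of the three dumbbells has $1,2$ flows with $0,1$ arrows. There are three relations (\ref{eight}), each among graphs with two arrows. The alternating count by the number of arrows gives $(1-6+6-2)^2+3(1-2)^2-3=1$, the Euler characteristic of $\cM_{0,3}$.

\subsection{Theorem (a four-valent model in Harer's range)}\label{harer}
{\it For all coefficients one has $H^k(\sO(M))\simeq H^k(\La;M)$. The elementary quivers give a model of $\sO$. So do the elementary quivers with at least $n_0$ splits, where $n_0=m-1$ for $g\geq 1$ and $n_0=m-2$ for $g=0$. These quivers have degree $k\leq\nu$ and at most $\lceil \nu/2\rceil$ four-valent vertices. The number $n_0$ cannot be increased.}

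\medskip

For the coefficients $(\Mod,\K)$ the statement about all elementary quivers is the main theorem of \cite{Me3}, from which the bound $k\leq 4g+2m-5$ was derived there.

\subsection{Theorem (the number of four-valent vertices)}\label{count}
{\it Let $M$ be a $\La$-module over $\Q$, let $k\geq 1$, and let $\alpha\in H^k(\La;M)$.
\begin{itemize}
\item[(i)] The class $\alpha$ is represented by a cycle in $\sO(M)$ whose quivers have one source, all valencies $\leq 4$, and at most $\lfloor (k-1)/2\rfloor$ four-valent vertices.
\item[(ii)] It is also represented by a cycle of elementary quivers with one source and at most $\lfloor (k+1)/2\rfloor$ four-valent vertices.
\item[(iii)] For every $k\geq 1$ there is a class in $H^k(\cM_{0,k+3};\Q)$ such that each cycle representing it contains a quiver whose skeleton has excess at least $\lfloor (k-1)/2\rfloor$.
\item[(iv)] The bound in (ii) is attained in $H^{4g-4}(\cM_{g,1};\Q)$ for $g=3$, $g=5$ and $g\geq 7$.
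\end{itemize}}

Thus (i) is the best bound depending on $k$ alone, and (ii) exceeds the best such bound for elementary quivers by at most one. We do not determine the minimal number for each individual triple $(g,m,k)$. Theorems \ref{harer} and \ref{count} are proved in \S 4.

\section{\bf A proof of Main Theorem \ref{main}}

\subsection{Plan}
We filter $\sC_2$ by the number $u$ of missing arrows, and show that the associated graded complex has cohomology only in excess zero. A graded piece lives on the surface cut along the arcs that miss an arrow. By Harer's theorems, the ribbon graph complex of a surface with loop number $b'$ has no cohomology in excess greater than $2b'$. Each flow lowers this bound by $b'$, so two flows bring it down to zero. An induction over the cut surfaces then gives the result.

\subsection{Reminder on Harer's theorems}\label{remind}
Let $F$ be an arc system, possibly empty. Let $\Sigma'$ be a component of $\Sigma$ cut along $F$, of genus $h$, with $r$ boundary circles and $p$ interior marked points. We use two results of \cite{H}; for the first in this form see \cite[Proposition 3.3.9]{DK}.
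\begin{itemize}
\item The decompositions of $\Sigma'$ into polygons index the cells (products of associahedra) of a contractible cell complex. The mapping class group of $\Sigma'$ acts on it properly and cocompactly.
\item The virtual cohomological dimension of this group is $4h-4+2r+p$ for $h\geq 1$ and $2r+p-3$ for $h=0$, except that it is $0$ for a polygon.
\end{itemize}
Let $Y_F$ be the product of these complexes over all components. It has one cell of dimension $\ep(G)$ for each $G\supset F$. Let $\nu(F)$ be the sum of the virtual cohomological dimensions, so that $\nu(\emptyset)=\nu$. Let $b(F)$ be the sum of the numbers $2h+r+p-1$; it is the loop number of $G\setminus F$ for any $G\supset F$. The formulae above give
\begin{equation}\label{2b}
\nu(F)\leq 2b(F),\qquad\text{with strict inequality if } b(F)>0 .
\end{equation}

Let $\sR[F]$ be the quotient of $\sR$ spanned by the graphs $G\supset F$. An ordering of the edges orients the cell of $G$ in the decorated Teichm\"uller space, and hence its dual cell in $Y_F\subset Y_\emptyset$. This identifies $\sR[F]$ with the complex of finitely supported cellular cochains of $Y_F$. If a group $\Pi$ acts freely and cocompactly on a contractible complex $Y$, then $H^i_c(Y;A)=H^i(\Pi;\Z\Pi\otimes A)$. Therefore
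\begin{equation}\label{Hc}
H^i(\sR[F]\otimes A)=0\quad\text{for all } i>\nu(F)\text{ and all abelian groups } A .
\end{equation}
For complexes depending on $F$, the notions of \S\ref{coeff} refer to the stabilizer $\La_F$ of $F$ in $\La$. Thus $\sR[F](M)$ computes $H^\bu(\La_F;M)$, and the projection $\sR(M)\to\sR[F](M)$ induces the restriction map.

\subsection{Two general lemmas}

\subsubsection{\bf Lemma}\label{trunc}
{\it Let a complex $X$ be the union of an increasing sequence of subcomplexes $X_{\leq p}$. Let $\sigma:\Z\to\Z$ be a non-increasing function such that $H^k(\gr_pX)=0$ for $p>\sigma(k)$. Then the subcomplex which in degree $k$ is
$$
\{x\in X^k_{\leq\sigma(k)}:\ \p x\in X_{\leq\sigma(k+1)}\}
$$
includes into $X$ by a quasi-isomorphism.}

\begin{proof}
Let $x\in X^k_{\leq p}$ with $\p x\in X_{\leq\sigma(k+1)}$. If $p>\sigma(k)$, then $x$ is a cycle in $\gr_pX$, so subtracting a boundary lowers $p$. Hence $x$ differs by a boundary from an element of the subcomplex. Applied to cycles this gives surjectivity on cohomology. Applied to primitives of cycles of the subcomplex it gives injectivity.
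\end{proof}

Suppose that $X=\bigoplus_{G\supset F}X_G$, and that the differential is the sum of a differential of each {\it fibre} $X_G$ and of maps $\p_e:X_G\to X_{G/e}$ for the non-loop edges $e\notin F$. We call $X$ {\it locally constant} if every $\p_e$ induces isomorphisms $H^k(X_G)\to H^{k+1}(X_{G/e})$.

\subsubsection{\bf Lemma}\label{fibre}
{\it Let $X$ be locally constant, and suppose that for one graph $G\supset F$ we have $H^k(X_G)=0$ for $k>\ep(G)+n$. Then $H^k(X)=0$ for $k>\nu(F)+n$.}

\begin{proof}
The maps $\p_e$ anticommute. So the groups $H^{\ep(G)+j}(X_G)\otimes\det\Z^{E(G)}$ form a local system on $Y_F$. As $Y_F$ is contractible, it is a constant system $A^j$, and $A^j=0$ for $j>n$. The finite filtration by excess gives a spectral sequence with $E_2^{i,j}=H^i(\sR[F]\otimes A^j)$. Now use (\ref{Hc}).
\end{proof}

\subsection{The cohomology of flows}\label{flows}
A {\it frozen system} $\Phi$ is an arc system $F$ together with a choice, for each of its edges and each colour, of one arrow or of none. Let $\sC_c[\Phi]$ be spanned by the generators of $\sC_c$ with $G\supset F$ whose arrows on $F$ are exactly the chosen ones. The edges outside $F$ are called {\it free}. The differential adds arrows to free edges and contracts free edges only. If no arrows are chosen we write $\sC_c[F]$; this is a quotient complex of $\sC_c$.

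\subsubsection{\bf Lemma}\label{lc}
{\it The complex $\sC_c[\Phi]$ is locally constant.}

\begin{proof}
Apart from the factor $\det\Z^E$, the fibres and the maps $\p_e$ are tensor products over the colours. So we may assume $c=1$. Filter the fibres over $G$ and $G/e$ by the number of arrows outside $e$, and fix the flow $o$ formed by these arrows, the frozen ones included.

If $o$ has no directed path between the ends of $e$, then both arrows on $e$ are allowed. We get a complex $\Z\to\Z^2$, whose cokernel is mapped by $\p_e$ isomorphically onto the span of $(G/e,o)$. If $o$ has such a path, then exactly one arrow on $e$ is allowed, so the complex is acyclic. In this case $o$ is not a flow on $G/e$.
\end{proof}

Let $F$ be {\it non-separating}, that is, let $G\setminus F$ be connected. For a vertex $v$ of $G$ put, in one colour,
$$
z_{G,v}=\sum_\tau\ \bigwedge_{a\in\tau}\widehat a\wedge v\ =\ \bigwedge_{w\neq v}(w\wedge\theta_w)\wedge v .
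$$
Here $\tau$ runs over the spanning trees of $G\setminus F$, directed away from $v$, and $\theta_w$ is the sum of the free arrows ending at $w$. Every monomial of $\bigwedge_{w\in V}\theta_w$ contains a closed directed path. As $\theta=\sum_w\theta_w$, it follows that $\theta z_{G,v}=0$. The spanning trees containing $e$ correspond to the spanning trees of the contracted graph, so
$$
\p_e(e\wedge\omega'\wedge z_{G,v})=\omega'\wedge z_{G/e,v}.
$$
For a one-vertex graph the fibre has rank one and is spanned by $\omega\wedge z_{G,v}$. By Lemma \ref{lc}, the cohomology of every fibre is then freely generated by the class of $\omega\wedge z_{G,v}$, and this class does not depend on $v$. For two colours the same holds with $\omega\wedge z^1_{G,v}\wedge z^2_{G,v}$.

These generators are natural under mapping classes, and taking invariants of a finite stabilizer is exact. So the first page of the spectral sequence of the excess filtration on $\sC_c[F](M)$ is $\sR[F](M)$, and
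\begin{equation}\label{HC}
H^k(\sC_c[F](M))\simeq H^k(\La_F;M).
\end{equation}
The case $F=\emptyset$, $c=2$ is the first claim of the Main Theorem.

Over $\Q$ and for $c=1$, the isomorphism (\ref{HC}) is induced by
\begin{equation}\label{Psi}
\Psi_F:\ (G,\omega)\longmapsto\sum_{v}\frac{|v|-2}{2b-2}\ \omega\wedge z_{G,v}.
\end{equation}
This is a chain map because the weights $|v|-2$ add up under contraction.

\subsection{Reduction to trivalent graphs}
Let $\sA[\Phi]\subset\sC_2[\Phi]$ be the subcomplex in which every free edge carries arrows of both colours. We grade it by excess.

\subsubsection{\bf Proposition}\label{key}
{\it For every frozen system $\Phi$ one has $H^j(\sA[\Phi])=0$ for $j>0$.}

\begin{proof}
In this proof let $u$ count the missing arrows on free edges only, and grade $\sC_2[\Phi]$ by $j=\ep(G)-u$. On $\sA[\Phi]$ this is the excess.

Contracting a spanning forest of the free edges of any graph, we find a graph $G\supset F$ whose free edges are $b(F)$ loops. Loops carry no arrows. So the fibre over $G$ is zero or is concentrated in degree $\ep(G)-2b(F)$. Lemmas \ref{lc} and \ref{fibre} and the inequality (\ref{2b}) give
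\begin{equation}\label{tot}
H^j(\sC_2[\Phi])=0\quad\text{for } j>0 .
\end{equation}

We now use downward induction on $\#F\leq 3b-3$. The quotient $Q=\sC_2[\Phi]/\sA[\Phi]$ has a finite filtration by $u\geq 1$. In the associated graded complex, a free edge missing an arrow is neither contracted nor given an arrow. Adding these edges, with the arrows they carry, to $\Phi$ produces a frozen system $\Phi'$ with more arcs. So $\gr_uQ$ is a direct sum of complexes $\sA[\Phi']$, with excess zero placed in degree $-u\leq -1$. By induction, $H^j(Q)=0$ for $j\geq 0$. (If $\#F=3b-3$, then $Q=0$.) For $j>0$ both outer terms of the exact sequence
$$
H^{j-1}(Q)\longrightarrow H^j(\sA[\Phi])\longrightarrow H^j(\sC_2[\Phi])
$$
vanish, the right one by (\ref{tot}).
\end{proof}

To finish the proof of the Main Theorem, filter $\sC_2$ by $u$. As above, $\gr_u\sC_2$ is a direct sum of complexes $\sA[\Phi]$, and its part of degree $k$ has excess $k-2b+u$. By Proposition \ref{key} and (\ref{vanish}), we have $H^k(\gr_u\sC_2(M))=0$ for $u>2b-k$. The generators of degree $k$ with $u\leq 2b-k$ are exactly the trivalent ones. So Lemma \ref{trunc} with $\sigma(k)=2b-k$ says that they give a model. \hfill$\square$

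\section{\bf Proofs of Theorems \ref{harer} and \ref{count}}

\subsection{Counting corners}
A corner of a quiver is {\it minimal} if both half-edges bounding it are outgoing, {\it maximal} if both are incoming, and {\it mixed} otherwise. Minimal and maximal corners occur on each boundary and alternate along it. So there are equally many of each kind, say $N$, and they cut the boundaries into $2N$ directed paths. Let $s$ and $t$ be the numbers of sources and targets. Contractions never increase $N$, $s$ or $t$, and $N$ drops exactly when one of the $2N$ paths is collapsed.

If a vertex $v$ has $2j(v)$ mixed corners, put $\beta(v)=|v|-2-j(v)$. Then $\beta(v)\geq 0$, with equality exactly for the five elementary types. There are $2\#E$ corners, so $\sum_v j(v)=\#E-N$, and (\ref{deg}) becomes
\begin{equation}\label{beta}
k=2b-1-N+\sum_v\beta(v).
\end{equation}

For $q=2,3$ call a vertex {\it $q$-elementary} if it is a $q$-valent source, a bivalent target, a merge, a split or a saddle. Thus $2$-elementary means elementary. Fix an arc system $F$, empty if $q=2$. Consider the quivers whose sources have valency $\geq q$ and whose skeleton contains $F$, each edge of $F$ carrying a bivalent target. We call these targets {\it frozen}. By (\ref{beta}) such a quiver has degree
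$$
k\geq k_0:=2b-1-N+(q-2)s,
$$
with equality if and only if it is $q$-elementary. Let $X$ be the subquotient of $\sO$ spanned by these quivers for fixed $N,s,t$. Its differential consists of the contractions which preserve $N,s,t$ and involve no frozen target.

\subsection{Proposition}\label{elem}
{\it One has $H^k(X)=0$ for $k>k_0$.}

\begin{proof}
{\sc Step 1: strands.} Half of the $2N$ boundary paths are directed along the orientation of the boundary; call them {\it strands}. Each edge lies on exactly one strand. Each minimal corner begins exactly one strand, and each maximal corner ends exactly one. Strands persist under the differential of $X$.

Numbering the strands by $1,\dots,N$ in all possible ways gives a bounded complex of free $\Z[\bS_N]$-modules with coinvariants $X$. As in (\ref{vanish}), it suffices to treat this complex. So from now on the strands are numbered, and each minimal or maximal corner has the number of its strand.

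\smallskip

{\sc Step 2: levels.} A {\it levelled quiver} is a quiver with an ordered partition of its non-frozen vertices into non-empty levels, such that the edges between these vertices go from earlier to later levels. Consecutive levels may be {\it joined} if the edges between their vertices form a forest whose contraction preserves $N,s,t$; joining contracts this forest. Let $X'$ be spanned by levelled quivers. One with $p$ levels has degree $3b-2-\#F-p$. The differential is the sum, with signs $(-1)^{i-1}$, of the allowed joinings of the levels $i$ and $i+1$.

Sending a quiver to the signed sum of its partitions into one-vertex levels defines a chain map $X\to X'$. Filter both sides by the number of vertices. In the associated graded of $X'$, the summand of a given quiver is the cellular Borel--Moore complex of an open convex cone, cut into cells by the hyperplanes $f(v)=f(w)$. This is the cone of real functions $f$ on the non-frozen vertices which increase along the edges. Its homology is generated by the fundamental class, which is the above signed sum. So $X\to X'$ is a quasi-isomorphism.

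\smallskip

{\sc Step 3: words.} A {\it word} is a levelled quiver each of whose levels is a single $q$-elementary vertex. Words have degree $k_0$. Give their non-frozen vertices the following labels, ordered lexicographically:
\begin{itemize}
\item a merge or a target gets $(1,n)$, where $n$ is the {\it smallest} number of its maximal corners;
\item a saddle gets $(2,n)$, where $n$ is the {\it larger} number of the two strands through it;
\item a split or a source gets $(3,n)$, where $n$ is the {\it largest} number of its minimal corners.
\end{itemize}
We call the first entry the {\it type}. A block of consecutive levels is {\it increasing} if its labels strictly increase. We claim the following.
\begin{itemize}
\item[(a)] Any family of disjoint increasing blocks of a word can be joined.
\item[(b)] Every levelled quiver $x$ arises in this way from exactly one word $w(x)$. Any other word which yields $x$ by joining levels has a lexicographically larger sequence of labels.
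\end{itemize}
Granting this, filter $X'$ by the label sequence of $w(x)$. This is a finite filtration by subcomplexes, by (b). The associated graded is a direct sum over words $w$. The summand of $w$ has a basis indexed by the sets of ascents of its label sequence, and the differential adds one ascent with coefficient $\pm1$. It is acyclic unless $w$ has no ascent, and in that case it is spanned by $w$. This proves the Proposition.

\smallskip

{\sc Proof of (a).} Suppose that the edges inside an increasing block contain an undirected cycle. Its earliest vertex has two outgoing edges, so is not of type 1. Its latest vertex has two incoming edges, so is not of type 3. Hence all its vertices are saddles. If the latest has label $(2,n)$, then the strand $n$ enters it from an earlier saddle of the cycle. That saddle has label at least $(2,n)$, a contradiction. So these edges form a forest.

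Each of the $2N$ boundary paths runs from a vertex of type 3 to a vertex of type 1 or a frozen target. So none lies inside an increasing block, and $N$ is preserved. A source in the block is followed there only by vertices of type 3. Hence its tree consists of this source and of splits descending from it, and contracts to a source. In the same way the tree of a target consists of this target and of merges leading to it. So $s$ and $t$ are preserved.

\smallskip

{\sc Proof of (b).} The levels can be treated independently. Call a sequence of $q$-elementary one-vertex levels which join to a level $L$ a {\it refinement} of $L$. It replaces each vertex $v$ of $L$ by a planar tree with the same minimal and maximal corners. This tree contains one source if $v$ is a source and none otherwise, and likewise for targets. It has $\beta(v)+1$ vertices, or $|v|-q+1$ if $v$ is a source, so the length of a refinement is determined by $L$. We define a label $\la(L)$ with three properties:
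\begin{itemize}
\item[(b1)] every refinement begins with a label $\geq\la(L)$;
\item[(b2)] there is exactly one way to detach from $L$ a first vertex with label $\la(L)$, and the remaining level $L'$, if non-empty, has $\la(L')>\la(L)$;
\item[(b3)] every increasing refinement begins with $\la(L)$.
\end{itemize}
By induction on the length, these imply that $L$ has a unique increasing refinement, and that it is lexicographically smaller than all the others. This is (b). There are three cases.

{\it Case 1: $L$ has a maximal corner.} Let $n$ be the least number of such a corner, situated at a vertex $v$, and put $\la(L)=(1,n)$. This is the least label in every refinement, which gives (b1) and (b3). A first vertex with this label receives the two edges bounding the corner $n$. It is $v$ itself if $v$ is a merge or a bivalent target. Otherwise it is a merge whose outgoing edge enters the rest of $v$. The maximal corners of $L'$ have numbers $>n$. This gives (b2).

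{\it Case 2: $L$ has no maximal corner, but has vertices with at least two incoming edges.} The edges entering $L$ lie on distinct strands. For each of these vertices take the second smallest number of an incoming strand. Let $n$ be the least of these numbers, attained at $v$, and put $\la(L)=(2,n)$.

Refinements have no vertices of type 1, and a saddle in first position receives two incoming edges of one vertex of $L$. This gives (b1). It also shows that a first vertex with label $(2,n)$ receives the two smallest incoming strands $n'<n$ of $v$. These two edges divide the other half-edges of $v$ into two intervals, each beginning and ending with an outgoing half-edge. Each interval must be attached to the corresponding outgoing edge of the saddle, through a new vertex if it has more than one element. Doing so preserves $N,s,t$. Each new vertex receives one of the strands $n',n$, and otherwise only strands $>n$. This gives (b2).

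A vertex of $L$ with $j\geq 1$ incoming edges is refined by a tree with $j-1$ saddles, and the tree of a source has none. In an increasing refinement the saddles precede all vertices of type 3, so only the $j$ incoming strands pass through them. Their labels are distinct, and therefore run through all these strands except the smallest. This gives (b3).

{\it Case 3: every vertex of $L$ has at most one incoming edge.} Then refinements have only vertices of type 3. For each source take the $q$-th smallest number of a minimal corner, and for each other vertex take the smallest. Let $n$ be the least of these numbers, attained at $v$, and put $\la(L)=(3,n)$. Property (b1) is clear.

A first vertex with label $(3,n)$ is a source carrying the $q$ smallest corners of $v$ if $v$ is a source, and a split carrying the corner $n$ otherwise. These corners divide the outgoing edges of $v$ into intervals, which are attached as in Case 2. All other minimal corners of $v$ have numbers $>n$. This gives (b2).

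A source is the earliest vertex of its tree. So in an increasing refinement it carries the $q$ smallest corners of that tree. Hence the least label of an increasing refinement is $(3,n)$, which is (b3).
\end{proof}

Let $\sO_{\leq s}\subset\sO$ be the subcomplex of quivers with at most $s$ sources. Let $\sD=\sC_1\cap\sO_{\leq 1}$; its quivers have a single source, of valency at least three. Let $\sD[F]$ be the image of $\sD$ in $\sC_1[F]$.

\subsubsection{\bf Corollary}\label{cor}
{\it The elementary quivers give models of $\sO$ and of each $\sO_{\leq s}$. The $3$-elementary quivers give models of $\sD$ and of each $\sD[F]$.}

\begin{proof}
Filter by $N$. Each graded piece has a finite filtration by $s$ and $t$ whose quotients are covered by Proposition \ref{elem}. Apply (\ref{vanish}) and Lemma \ref{trunc}, with $\sigma(k)=2b-1-k$ in the first case and $\sigma(k)=2b-k$ in the second.
\end{proof}

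\subsection{The filtration by the number of sources}
Put $\gr_s\sO=\sO_{\leq s}/\sO_{\leq s-1}$.

\subsubsection{\bf Proposition}\label{sources}
{\it One has $H^k(\gr_s\sO)=0$ for $k>\nu-2(s-1)$. The inclusion $\sC_1(M)\to\sO(M)$ is a quasi-isomorphism for all coefficients.}

\begin{proof}
Decompose $\sO$ and $\gr_s\sO$ into fibres according to the skeleton $G$. An edge of $G$ is either undivided and directed, or carries an alternating sequence of bivalent sources $\tS$ and bivalent targets $\tT$. The differential of a fibre contracts the end segments of divided edges, while $\p_e$ contracts an undivided edge $e$.

We first show that $\gr_s\sO$ is locally constant. Let $e$ have ends $x\neq y$. Filter by the number of bivalent vertices outside $e$, and fix the states of all other edges. Call an end of $e$ {\it fed} if an edge outside $e$ enters it. The number $j$ of sources on $e$, ends included, is now fixed. Let $j_0=1$ if neither end is fed, and $j_0=0$ otherwise. Then $j\geq j_0$. The fixed data define a generator over $G/e$ exactly when $j=j_0$ and no directed path outside $e$ joins $x$ and $y$.

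Suppose $j=j_0$. The possible states of $e$ are as follows:
\begin{itemize}
\item $\to$, $\leftarrow$ and $\tT$, if both ends are fed;
\item the arrow leaving the fed end, if exactly one end is fed;
\item $\to$, $\leftarrow$ and $\tS$, if neither end is fed.
\end{itemize}
If there is no directed path between $x$ and $y$, the cohomology is $\Z$, and $\p_e$ maps it isomorphically. A directed path can exist only in the first two cases. It then forbids exactly one state and leaves an acyclic complex.

Suppose $j>j_0$. There is exactly one state for each of the four choices of directions of the two half-edges of $e$ at $x$ and $y$. None is forbidden, since an undivided state in this list leaves a source. The differential turns an outgoing half-edge into an incoming one at a fed end, and does the opposite at an end which is not fed; the other contractions lose a source. We get a square $\Z\to\Z^2\to\Z$ with entries $\pm1$, which is acyclic. This proves local constancy.

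Now let $G$ have one vertex and $b$ loops, and filter its fibre by the number of bivalent sources. If the vertex of $G$ is a source, then $p_2=b+2(s-1)$. Otherwise there are $s$ bivalent sources, and we fix their number on each loop. A loop without sources is in the state $\tT$. Each end of each other loop is outgoing or incoming, not all of them are outgoing, and the differential turns an outgoing end into an incoming one. This is an acyclic cube with its initial vertex removed. That vertex would have $p_2=b+2s$, so the cohomology lies in $p_2=b+2s-1$. By (\ref{deg}), the fibre has no cohomology in degrees $k>\ep(G)-2(s-1)$. Lemma \ref{fibre} gives the first claim.

It also follows that $\sO$ is locally constant, and so is $\sC_1$ by Lemma \ref{lc}. For the second claim it therefore suffices to compare their fibres over one-vertex graphs. Such a fibre of $\sO$ is the tensor product, over the loops, of the complexes
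$$
\cdots\longrightarrow\langle\tS\tT\tS,\tT\tS\tT\rangle\longrightarrow\langle\tS\tT,\tT\tS\rangle\longrightarrow\langle\tS,\tT\rangle .
$$
All matrix entries are $\pm1$ and consecutive maps compose to zero. So the cohomology of this complex is $\Z$, generated by $\tT$. The product of these generators spans the fibre of $\sC_1$.
\end{proof}

\subsection{Proof of Theorem \ref{harer}}
The first claim follows from Proposition \ref{sources} and (\ref{HC}), and the second from Corollary \ref{cor}.

Let $\Delta=\sO_\cB(M)$, where $\cB$ is the class of elementary quivers, and filter it by the number of sources. By Corollary \ref{cor}, $\gr_s\Delta$ is quasi-isomorphic to $\gr_s\sO(M)$. By Proposition \ref{sources} and (\ref{vanish}), Lemma \ref{trunc} applies to $\Delta$ with $\sigma(k)=1+\lfloor(\nu-k)/2\rfloor$. So the elementary quivers with $2s\leq\nu-k+2$ give a model.

An elementary quiver has $N-2s=2b-1-k-2s$ splits. The last inequality thus says that there are at least $2b-3-\nu=n_0$ splits. It implies $k\leq\nu$, because $s\geq 1$. It also implies $2p_4\leq\nu+1$, because $p_3+2p_4=2b-2$. Finally, an elementary quiver with more than $n_0$ splits has degree $k<\nu$, whereas $H^\nu(\La;\Z\La)\neq 0$ for torsion-free $\La$. So $n_0$ cannot be increased. \hfill$\square$

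\subsection{Proof of Theorem \ref{count}: the upper bounds}
Consider a $q$-elementary quiver of degree $k$ with one source and $\mu$ merges. It has $N=2t+\mu$ and $p_2=t+3-q$. Formulae (\ref{deg}) and (\ref{beta}) give
\begin{equation}\label{p4}
2p_4+\mu=k+3-q,\qquad t=p_4+b-k-3+q .
\end{equation}
Represent $\alpha$ by a cycle $\gamma\in\sR(M)$. The cycle $\Psi_\emptyset(\gamma)$ defined by (\ref{Psi}) lies in $\sD(M)\subset\sO_{\leq1}(M)$. By Corollary \ref{cor} it is homologous to a cycle of elementary quivers with one source. So (ii) follows from (\ref{p4}) with $q=2$.

By the same corollary, $\Psi_\emptyset(\gamma)$ is homologous in $\sD(M)$ to a cycle $x$ of $3$-elementary quivers. These have $2p_4\leq k$, which proves (i) for odd $k$.

Let $k=2n>0$. We must remove the terms of $x$ with $p_4=n$. By (\ref{p4}) they have $b-n$ targets, and all other terms have fewer. In such a term the edges of the skeleton which carry targets form a non-separating arc system $F$, because every vertex can be reached from the source. It has $b-n$ arcs, so $b(F)=n$.

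For each such $F$, the sum $x_F$ of the corresponding terms is the image of $x$ in $\sD[F](M)$. There it is homologous to $\Psi_F(\gamma_F)$, where $\gamma_F$ is the image of $\gamma$ in $\sR[F](M)$. By (\ref{2b}) we have $\nu(F)<2n$, so $\gamma_F$ is a boundary by (\ref{Hc}) and (\ref{vanish}). Hence $x_F$ is a boundary. By Corollary \ref{cor} we can write $x_F=\p y_F$ in $\sD[F](M)$, with $y_F$ a combination of $3$-elementary quivers of degree $2n-1$. By (\ref{p4}) these have $p_4\leq n-1$, and they have no targets outside $F$.

Choose $y_F$ for one $F$ in each $\La$-orbit, and let $y\in\sD(M)$ be the sum of their translates under $\La/\La_F$. In $\sD(M)$ the chain $\p y$ is $\sum_Fx_F$ plus terms in which an edge entering a frozen target has been contracted. Such a contraction does not change the skeleton. Therefore all quivers of the cycle $x-\p y$ have valencies $\leq 4$ and $p_4\leq n-1$. This proves (i).

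\subsection{Proof of Theorem \ref{count}: sharpness}
Define $\rho:\sO\to\sC_1$ as follows. It kills a quiver if some edge of the skeleton carries at least two bivalent vertices. Otherwise it replaces each $\tS$ by $-\tT$. On one edge we have
$$
\p\tS=-\p\tT,\qquad \p(\tS\tT)=\pm(\tS+\tT),\qquad \p(\tT\tS)=\pm(\tS+\tT).
$$
So $\rho$ is a chain map, and it is left inverse to the inclusion.

Let $F$ be non-separating, and let a class $\alpha$ be represented by a cycle $x$ all of whose quivers have $p_2<\#F$. Then the image of $\rho(x)$ in $\sC_1[F](M)$ is zero. By (\ref{HC}) and (\ref{Psi}), this image represents the restriction of $\alpha$ to $\La_F$. In view of (\ref{deg}) we conclude:

\smallskip

{\it If $\alpha\in H^k(\La;M)$ restricts non-trivially to $\La_F$, then every cycle representing $\alpha$ contains a quiver whose skeleton has excess at least $k-b+\#F$.}

\smallskip

Take $g=0$ and $m=k+3$, so that $b=k+2$. Let $F$ consist of $\lfloor m/2\rfloor$ disjoint arcs with pairwise distinct ends; it is non-separating. Choose a pants decomposition disjoint from $F$. Its $k$ Dehn twists fix $F$. They generate the fundamental group of a small torus near the corresponding point of $\overline{\cM}_{0,m}$. Suitable cross-ratios $f_1,\dots,f_k$ are local coordinates at that point, with the boundary given by $f_1\cdots f_k=0$, and they are invertible on $\cM_{0,m}$. The rational class
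$$
\alpha=(2\pi i)^{-k}\,[d\log f_1\wedge\dots\wedge d\log f_k]
$$
takes the value $\pm 1$ on the torus, so it restricts non-trivially to the stabilizer of $F$. As $k-b+\#F=\lfloor(k-1)/2\rfloor$, this proves (iii).

For (iv) we use the theorem of \cite{CGP} that $H^{4g-6}(\cM_g;\Q)\neq 0$ for $g=3$, $g=5$ and $g\geq 7$. Pull a non-zero class back to $\cM_{g,1}$ and multiply it by the Euler class of the fibres. The product is non-zero in $H^{4g-4}(\cM_{g,1};\Q)$, since integration along the fibres returns $2-2g$ times the original class. An elementary quiver has a source and a target, so $p_2\geq 2$. For $k=4g-4$ and $b=2g$, formula (\ref{deg}) then gives $p_4\geq 2g-2=\lfloor(k+1)/2\rfloor$. \hfill$\square$

\end{document}
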